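\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title{On extremal sections of the set of density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the largest volume of a central section of codimension $k$ of the set of $n\times n$ density matrices. The result covers $k\le n-1$ in the real case, $k\le 2n-2$ in the complex case and $k\le 4n-4$ in the quaternionic case. The matrices that define the section need not commute, and the maximum is attained exactly when they span a space of constant rank two. We also find the smallest central hyperplane sections for every $n$.
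\end{abstract}

\maketitle

\section{Introduction}

The extremal central hyperplane sections of the regular simplex are known. S.~Webb \cite{Webb} showed that the largest ones contain all vertices but two. The smallest ones are parallel to a facet. This was proved up to a constant factor by P.~Brzezinski \cite{Brz}, up to a factor $1-o(1)$ by C.~Tang \cite{Tang}, and exactly in a recent preprint of G.~Ambrus and B.~G\'argy\'an \cite{AG}.

We consider the matrix version of the problem. Let $\F$ be the real numbers, the complex numbers or the quaternions, and put
\[
\beta=\dim_\R\F,\qquad \gamma=1+\frac{\beta(n-1)}{2}.
\]
The Hermitian $n\times n$ matrices over $\F$ form a Euclidean space of dimension $n\gamma$ with the inner product $\iprod{A}{B}=\Real\tr AB$. The set of \emph{density matrices} is
\[
\D=\{\rho:\ \rho\ge0,\ \tr\rho=1\}.
\]
Its centroid is $I/n$. Its central sections of codimension $k$ are the sets
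\[
\D(E)=\{\rho\in\D:\ \iprod{\rho}{A}=0\text{ for all }A\in E\},
\]
where $E$ is a $k$-dimensional real space of traceless Hermitian matrices. These sections are rather general. Indeed, if a bounded affine section of the positive semidefinite cone contains a positive definite matrix, then the congruence that sends its point of maximal determinant to $I/n$ turns it into some $\D(E)$.

The volume of $\D$ was computed by K.~\.Zyczkowski and H.-J.~Sommers \cite{ZS} and by A.~Andai \cite{Andai}. M.~L.~Do\u{g}an, J.~Leake and M.~Ravichandran \cite{DLR} obtained asymptotic formulas for the volumes of central sections as $n\to\infty$. As far as we know, the extremal sections have not been determined for any $n\ge3$, even for $k=1$. (For $n=2$, the set $\D$ is a ball.)

Our first result gives the maximum in a range of codimensions that grows linearly with $n$.

\begin{thm}\label{thm:max}
Let $n\ge2$ and $1\le k\le\beta(n-1)$. For every $k$-dimensional space $E$ of traceless Hermitian matrices,
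\[
\frac{\vol\D(E)}{\vol\D}\le\frac{1}{(2\pi)^{k/2}}\,
\frac{\Gamma(n\gamma)}{\Gamma(n\gamma-k)}\,\frac{\Gamma(\gamma-k/2)}{\Gamma(\gamma)}.
\]
Equality holds if and only if every non-zero matrix in $E$ has rank two.
\end{thm}

The bound is attained for every such $k$. The matrices $e_1v^*+ve_1^*$, where $v\in\F^n$ and $v_1=0$, form a space of dimension $\beta(n-1)$, and its non-zero elements are traceless of rank two. Thus, one gets a maximal section by requiring that $k$ real coordinates of the off-diagonal part of the first row vanish.

For the minimum, we begin with an estimate for commuting constraints. Its loss does not depend on the codimension.

\begin{thm}\label{thm:comm}
Let $1\le k\le n-2$, and let $E$ be a $k$-dimensional space of pairwise commuting traceless Hermitian matrices. Then
\[
\vol\D(E)>e^{-1/(12\gamma)}\,\vol\{\rho\in\D:\ \rho_{11}=\dots=\rho_{kk}=1/n\}.
\]
\end{thm}

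For $k=1$, commutativity is no restriction, and we remove the loss.

\begin{thm}\label{thm:min}
Let $n\ge3$, and let $A$ be a non-zero traceless Hermitian matrix. Then
\[
\frac{\vol\D(\R A)}{\vol\D}\ge
\frac{(n-1)^{(n-1)\gamma-1/2}}{n^{n\gamma-3/2}}\,
\frac{\Gamma(n\gamma)}{\Gamma(\gamma)\,\Gamma((n-1)\gamma)}.
\]
Equality holds if and only if $A$ has an eigenvalue of multiplicity $n-1$, that is, the section is $\{\rho\in\D:\ v^*\rho v=1/n\}$ for a unit vector $v$.
\end{thm}

Theorems \ref{thm:max} and \ref{thm:min} together solve the hyperplane problem. We do not determine the maximum for $k>\beta(n-1)$ or the minimum for $k\ge2$.

\section{Definitions and Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)\in\R^n$. The orthogonal projection onto a subspace $V$ is $P_V$. Volumes and integrals over affine subspaces are taken with respect to the Euclidean measure of the corresponding dimension. We identify the diagonal Hermitian matrices with $\R^n$.

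Conjugation by a unitary matrix over $\F$ is an isometry that preserves $\D$. Hence, if the matrices of $E$ commute, we may assume that $E$ is a subspace of $\one^\perp\subset\R^n$.

As in \cite{Webb,BH,DLR}, we express volumes through densities. Let $K$ be the cone of positive semidefinite matrices, and let $W$ be a random matrix with the density $C_n^{-1}e^{-\tr X}$ on $K$. For a space $V$ of Hermitian matrices, put
\[
\Phi(V)=C_n^{-1}\int_{K\cap(\gamma I+V^\perp)}e^{-\tr X}\,dX .
\]
This is the density of $P_VW$ at the point $P_V(\gamma I)$. Denote $g(s)=s^{\gamma-1}e^{-s}/\Gamma(\gamma)$ for $s>0$. The following standard facts are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
Let $E$ be a $k$-dimensional space of traceless Hermitian matrices.
\begin{enumerate}
\item The diagonal entries of $W$ are independent and have the density $g$. For $V\subset\R^n$,
\begin{equation}\label{eq:diag}
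\Phi(V)=\int_{\R^n_+\cap(\gamma\one+V^\perp)}\prod_{i}g(s_i)\,ds.
\end{equation}
\item We have
\begin{equation}\label{eq:volume}
\frac{\vol\D(E)}{\vol\D}=\frac{\Gamma(n\gamma)}{\Gamma(n\gamma-k)}\,\Phi(E)
=\frac{e^{n\gamma}\,\Gamma(n\gamma)}{\sqrt n\,(n\gamma)^{n\gamma-k-1}}\,\Phi(E\oplus\R I).
\end{equation}
\item If $k<2\gamma$, then $\Phi(E)=(2\pi)^{-k}\int_E\E e^{i\iprod{A}{W}}\,dA$, and the integral converges absolutely.
\end{enumerate}
\end{lemma}

Binet's function $\mu$ is defined by $\Gamma(N)=\sqrt{2\pi}\,N^{N-1/2}e^{-N+\mu(N)}$ for $N>0$. It is decreasing, and (see \cite{Alzer})
\begin{equation}\label{eq:binet}
0<\mu(N)<\frac1{12N},\qquad \frac{1}{6N^3}-\frac1{30N^5}<\mu''(N)<\frac1{6N^3}.
\end{equation}
The function $\psi(N)=\mu(N)+\frac12\log N$ is concave, because $\psi''(N)=\sum_{j\ge1}(N+j)^{-2}-1/N<0$.

The gamma density with shape parameter $N$ equals $(2\pi N)^{-1/2}e^{-\mu(N)}$ at its mean. Therefore, if $V\subset\R^n$ is spanned by the indicators of a partition of $[n]$ into sets of sizes $n_1,\dots,n_m$, then
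\begin{equation}\label{eq:block}
\Phi(V)=(2\pi\gamma)^{-m/2}\exp\Big(-\sum_{j}\mu(n_j\gamma)\Big).
\end{equation}

We will use K.~Ball's geometric form of the Brascamp--Lieb inequality \cite{Ball}. Let $v_i$ be unit vectors in a Euclidean space $V$, and let $c_i>0$ satisfy $\sum c_i\,v_i\otimes v_i=I_V$. Then, for non-negative integrable functions $f_i$,
\begin{equation}\label{eq:BL}
\int_V\prod_i f_i(\iprod{y}{v_i})^{c_i}\,dy\le\prod_i\Big(\int_\R f_i\Big)^{c_i}.
\end{equation}

\section{Polynomials with real roots}

Throughout this section, $x\in\R^n$ satisfies $\sum x_j=0$ and $\sum x_j^2=1$. Let $U$ be the open upper half-plane. Using principal branches, put
\[
f(z)=\prod_j(1-x_jz),\qquad h(z)=\sum_j\log(1-x_jz),\quad z\in U.
\]
Then $f(z)=1-z^2/2+O(z^3)$ and $\deg f\ge2$. Moreover, $f(z)=1-z^2/2$ if and only if exactly two coordinates of $x$ are non-zero.

The function $h$ is a comb map; see \cite{EY} for this class. We compare it with the comb map of $1-z^2/2$.

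\begin{lemma}\label{lem:pick}
There is a holomorphic map $Z:U\to U$ such that $Z(w)=w+O(w^2)$ as $w\to0$ and
\[
h(Z(w))=\log(1-w^2/2),\qquad w\in U.
\]
For every $y>0$, we have $|Z(iy)|\le y$. The inequality is strict unless $f(z)=1-z^2/2$.
\end{lemma}

\begin{proof}
The derivative $h'(z)=\sum_{x_j\ne0}(z-1/x_j)^{-1}$ has negative imaginary part on the convex set $U$. Hence $h$ is injective. The map $w\mapsto\log(1-w^2/2)$ sends $U$ onto the slit strip
\[
\Sigma=\{|\Imag\lambda|<\pi\}\setminus(-\infty,0].
\]
Let us show that $\Sigma\subset h(U)$.

Near the origin, the equation $f(z)=1-w^2/2$ has a holomorphic solution $Z_0(w)=w+O(w^2)$ with real Taylor coefficients. For small $w\in U$, we have $Z_0(w)\in U$ and $h(Z_0(w))=\log(1-w^2/2)$. So the open set $h(U)\cap\Sigma$ is not empty.

It is also closed in $\Sigma$. Indeed, suppose that $h(z_\ell)\to\lambda\in\Sigma$. Since $\Real h=\log|f|$, the points $z_\ell$ are bounded and stay away from the roots of $f$. If they accumulate at a real point $t$, then
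\[
|\Imag\lambda|=\pi\cdot\#\{j:x_jt>1\}.
\]
Hence $x_jt<1$ for all $j$, and $\lambda=\sum\log(1-x_jt)\le-t\sum x_j=0$. This contradicts $\lambda\in\Sigma$. Thus, the points accumulate in $U$, and $\lambda\in h(U)$.

As $\Sigma$ is connected, $\Sigma\subset h(U)$. Define $Z(w)=h^{-1}(\log(1-w^2/2))$. By injectivity, $Z=Z_0$ near the origin.

Consider the harmonic function
\[
u(w)=\Imag\Big(\frac1w-\frac1{Z(w)}\Big),\qquad w\in U.
\]
It tends to zero as $w\to0$, because $1/w-1/Z_0(w)$ is holomorphic at the origin and has real coefficients. At every other boundary point of $U$, including infinity, $\Imag(1/w)$ tends to zero, while $\Imag(-1/Z)>0$. By the minimum principle, $u\ge0$. For $w=iy$, this gives
\[
\frac1y\le\Imag\frac{-1}{Z(iy)}\le\frac1{|Z(iy)|}.
\]
If $|Z(iy)|=y$ for some $y$, then $u(iy)=0$ and so $u\equiv0$. Hence $1/Z(w)=1/w+c$ with a real constant $c$, and the identity $|Z(iy)|=y$ forces $c=0$. Then $Z(w)=w$ and $f(z)=1-z^2/2$.
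\end{proof}

In the next lemma, we move a Fourier integral to the curve on which $h$ is real. Tang \cite{Tang} used such a change of contour to bound sections of the simplex from below.

\begin{lemma}\label{lem:radial}
For every integer $k$ with $1\le k<2\gamma$,
\[
\Big|\int_0^\infty t^{k-1}\prod_j(1-itx_j)^{-\gamma}\,dt\Big|\le\int_0^\infty t^{k-1}(1+t^2/2)^{-\gamma}\,dt.
\]
The inequality is strict unless exactly two coordinates of $x$ are non-zero.
\end{lemma}

\begin{proof}
Up to a factor of modulus one, the integral on the left is the integral of $z^{k-1}e^{-\gamma h(z)}$ along the positive imaginary axis. The curve $y\mapsto Z(iy)$ also runs in $U$ from $0$ to infinity, since $f(Z(iy))=1+y^2/2$. On the circle $|z|=R$, the integrand is $O(R^{k-1-2\gamma})=o(1/R)$. By Cauchy's theorem, we may integrate along this curve instead. Integration by parts gives
\[
\int_0^\infty(1+y^2/2)^{-\gamma}\,d\Big(\frac{Z(iy)^k}{k}\Big)
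=\frac\gamma k\int_0^\infty Z(iy)^k\,y\,(1+y^2/2)^{-\gamma-1}\,dy.
\]
The boundary terms vanish because $|Z(iy)|\le y$ and $k<2\gamma$. By Lemma~\ref{lem:pick}, the modulus of the last expression is at most
\[
\frac\gamma k\int_0^\infty y^{k+1}(1+y^2/2)^{-\gamma-1}\,dy=\int_0^\infty y^{k-1}(1+y^2/2)^{-\gamma}\,dy.
\]
The statement on strictness follows from the same lemma.
\end{proof}

\section{Maximal sections}

The matrices of $E$ cannot be diagonalized simultaneously. However, in polar coordinates, the Fourier integral involves one matrix at a time. This use of polar coordinates is common in the Fourier approach to sections \cite{Kol}.

\begin{proof}[Proof of Theorem \ref{thm:max}]
Note that $k\le2\gamma-2$. Let $A$ be a unit vector of $E$ with the eigenvalues $x_1,\dots,x_n$. Then $\sum x_j=0$ and $\sum x_j^2=1$. The law of $W$ is invariant under unitary conjugation, so Lemma~\ref{lem:basic} gives
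\[
\E e^{it\iprod{A}{W}}=\prod_j(1-itx_j)^{-\gamma}.
\]
We write the integral of Lemma~\ref{lem:basic}(3) in polar coordinates and apply Lemma~\ref{lem:radial} on every ray. This yields
\[
\Phi(E)\le\frac1{(2\pi)^k}\int_{\R^k}(1+|y|^2/2)^{-\gamma}\,dy
=\frac{1}{(2\pi)^{k/2}}\,\frac{\Gamma(\gamma-k/2)}{\Gamma(\gamma)}.
\]
By \eqref{eq:volume}, this is the required bound.

If all non-zero matrices in $E$ have rank two, then $\E e^{i\iprod AW}=(1+|A|^2/2)^{-\gamma}$ on $E$, and equality holds. Otherwise, the matrices of rank at least three form a non-empty open subset of the unit sphere of $E$. On the corresponding rays, the inequality of Lemma~\ref{lem:radial} is strict.
\end{proof}

\section{Scaling of frames}

To bound $\Phi$ from below, we construct a random point of the section and estimate its density from above. The point is obtained by rescaling independent gamma variables, as in Birch's theorem on log-linear models \cite{Birch}. At each point of the section, we pass from a frame to a tight frame by the inverse square root of the frame operator. This is a standard operation in problems on sections; see, for example, \cite{IT}.

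Put $\chi(p)=p\,\mu(\gamma/p)$ for $0<p\le1$.

\begin{lemma}\label{lem:lower}
Let $V\subset\R^n$ be a subspace of dimension $m<n$ that contains $\one$, and let $q_i=|P_Ve_i|^2$. There are $p_1,\dots,p_n\in(0,1]$ with $\sum p_i=m$ such that, for every $\zeta\in\R^n$,
\[
\log\Phi(V)\ge-\frac m2\log(2\pi\gamma)-\sum_i\chi(p_i)+\frac12D(\zeta),
\]
where
\[
D(\zeta)=\sum_i\Big((q_i-p_i)\zeta_i-(1-q_i)(e^{\zeta_i}-1-\zeta_i)\Big).
\]
\end{lemma}

\begin{proof}
Denote $L=V^\perp$, $Q=\R^n_+\cap(\gamma\one+L)$ and $b_i=P_Ve_i$. Since $\one\in V$, the set $Q$ is a polytope and all $b_i$ are non-zero. Functions of vectors, such as $\log s$, are taken coordinatewise. For $s\in(0,\infty)^n$, let $H_s=\sum s_i\,b_i\otimes b_i$, an operator on $V$. Jacobi's identity for complementary minors reads
\begin{equation}\label{eq:jacobi}
\det H_s=\Big(\prod_is_i\Big)\det\big(P_L\diag(s)^{-1}|_L\big).
\end{equation}

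\emph{The random point.} For $z\in\R^n$, let $M(z)$ be the maximum over $s\in Q$ of
\[
\iprod zs-\sum_i(s_i\log s_i-s_i).
\]
The maximizer $s(z)$ is the unique point of $Q$ with positive coordinates such that $\log s-z\in V$. The function $M$ is convex, and $\nabla M(z)=s(z)$.

Let $\xi_1,\dots,\xi_n$ be independent with the density $g$. On $L$, consider the function
\[
\theta\mapsto\E M(\log\xi+\theta)-\iprod{\theta}{\gamma\one}.
\]
It differs by a bounded amount from $\max_{s\in Q}\iprod{\theta}{s-\gamma\one}$. Since $\gamma\one$ is in the relative interior of $Q$, the function attains its minimum. Fix a minimizer $\theta$ and put $s=s(\log\xi+\theta)$. The gradient vanishes at $\theta$, so
\begin{equation}\label{eq:mean}
\E s=\gamma\one.
\end{equation}

\emph{Its density.} The map $(s,\tau)\mapsto\log\xi=\log s-\theta-\tau$ is a bijection from $\operatorname{relint}Q\times V$ onto $\R^n$. By \eqref{eq:jacobi}, its Jacobian has modulus $\det H_s/\prod s_i$. Put $t=\theta+\tau$. Since $s-\gamma\one\in L$, we have $\gamma\sum t_i=\iprod st-\iprod{s-\gamma\one}{\theta}$. Hence the density $\nu$ of $s$ satisfies
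\[
\frac{\nu(s)}{\prod g(s_i)}=e^{\iprod{s-\gamma\one}{\theta}}\det H_s\int_V\exp\Big(-\sum_is_i(e^{-t_i}-1+t_i)\Big)\,d\tau.
\]
Define
\[
N_i=|H_s^{-1/2}b_i|^{-2},\qquad v_i=\sqrt{N_i}\,H_s^{-1/2}b_i,\qquad c_i=s_i/N_i.
\]
The vectors $v_i$ are unit and $\sum c_i\,v_i\otimes v_i=I_V$. In particular, $0<c_i\le1$ and $\sum c_i=m$.

Substitute $\tau=H_s^{-1/2}y$, so that $t_i=\theta_i+\iprod{y}{v_i}/\sqrt{N_i}$. Inequality \eqref{eq:BL} and the identity
\[
\sqrt N\int_\R e^{-N(e^{-t}-1+t)}\,dt=\sqrt{2\pi}\,e^{\mu(N)}
\]
give
\begin{equation}\label{eq:density}
\log\frac{\nu(s)}{\prod g(s_i)}\le\iprod{s-\gamma\one}{\theta}+\frac m2\log2\pi+\frac12\log\det H_s+\sum_ic_i\,\mu(N_i).
\end{equation}

\emph{The determinant.} Let $w=e^{-\zeta}$, $r_i=\iprod{H_w^{-1}b_i}{b_i}$ and $B=H_s^{1/2}H_w^{-1}H_s^{1/2}$. By concavity of the logarithm,
\[
\log\frac{\det H_s}{\det H_w}=\sum_ic_i\iprod{(\log B)v_i}{v_i}\le\sum_ic_i\log\iprod{Bv_i}{v_i}=\sum_ic_i\log(N_ir_i).
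\]
Thus, the last two terms of \eqref{eq:density} add up to at most
\[
\frac12\log\det H_w+\frac12\sum_ic_i\log r_i+\sum_ic_i\,\psi(N_i).
\]

\emph{Averaging.} Put $p_i=\E c_i$. Since $\psi$ is concave,
\[
c_i\,\psi(N_i)\le c_i\,\psi(\gamma/p_i)+\psi'(\gamma/p_i)\,(s_i-c_i\gamma/p_i).
\]
By \eqref{eq:mean}, the last term here and the first term on the right of \eqref{eq:density} have mean zero. By \eqref{eq:diag}, $\Phi(V)=\E[\prod g(s_i)/\nu(s)]$. Jensen's inequality now yields
\[
\log\Phi(V)\ge-\frac m2\log(2\pi\gamma)-\sum_i\chi(p_i)+\frac12\Big(\sum_ip_i\log\frac{p_i}{r_i}-\log\det H_w\Big).
\]

It remains to estimate the bracket. Since $\sum w_ir_i=m=\sum p_i$, we have $\sum p_i\log(p_i/(w_ir_i))\ge0$. That is, $\sum p_i\log(p_i/r_i)\ge-\sum p_i\zeta_i$. Next, by \eqref{eq:jacobi} and the inequality $\log\det X\le\tr(X-I_L)$ for positive definite operators on $L$,
\[
\log\det H_w\le-\sum_i\zeta_i+\sum_i(1-q_i)(e^{\zeta_i}-1).
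\]
Hence the bracket is at least $D(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
We may assume that $E\subset\R^n$. Apply Lemma~\ref{lem:lower} to $V=E\oplus\R\one$ with $\zeta=0$. Since $\chi(p)\le p\,\mu(\gamma)$, we get
\[
\Phi(V)\ge(2\pi\gamma)^{-(k+1)/2}e^{-(k+1)\mu(\gamma)}.
\]
The section on the right-hand side of the theorem corresponds to the partition of $[n]$ into $k$ singletons and one set of size $n-k$. By \eqref{eq:volume} and \eqref{eq:block}, the ratio of the two volumes is at least $\exp(\mu((n-k)\gamma)-\mu(\gamma))$. By \eqref{eq:binet}, this exceeds $e^{-1/(12\gamma)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:min}}

We may assume that $A=\diag(x)$, where $\sum x_i=0$, $\sum x_i^2=1$ and $x_1=\max|x_i|$. Let $V$ be the span of $\one$ and $x$. Denote
\[
a=\frac1{n-1},\qquad q_i=|P_Ve_i|^2=\frac1n+x_i^2,\qquad u=x_1^2,\qquad \delta=1-q_1.
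\]
For $j\ge2$, write $x_j=-ax_1+y_j$. Then
\begin{equation}\label{eq:y}
\sum_{j\ge2}y_j=0,\qquad \sum_{j\ge2}y_j^2=na\delta.
\end{equation}
So $\delta=0$ if and only if $A$ has an eigenvalue of multiplicity $n-1$. In this case, by \eqref{eq:block}, $\Phi(V)$ equals
\[
\Phi_0=(2\pi\gamma)^{-1}\exp\big(-\chi(1)-(n-1)\chi(a)\big).
\]
Substituting $\Phi_0$ into \eqref{eq:volume}, we obtain the constant of the theorem. It suffices to prove that $\Phi(V)>\Phi_0$ whenever $\delta>0$.

The case $n=3$ is handled directly in Step 1. For $n\ge4$, we use Lemma~\ref{lem:lower}. In Step 2, we replace $\chi$ by a quadratic function. In Step 3, we use the term $D(\zeta)$ to pass from the unknown numbers $p_i$ to the numbers $q_i$. The resulting inequality for $x$ is verified in Step 4.

\subsection{Step 1}

\begin{claim}
If $n=3$ and $\delta>0$, then $\Phi(V)>\Phi_0$.
\end{claim}

\begin{proof}
Let $v$ be a unit vector orthogonal to $V$, and let $\varepsilon=v_1v_2v_3$. Note that $\varepsilon=0$ if and only if two coordinates of $x$ coincide, that is, $\delta=0$. By \eqref{eq:diag}, $\Phi(V)$ is a constant multiple of the integral of
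\[
\prod_i(1+\tau v_i)^{\gamma-1}=(1-\tau^2/2+\varepsilon\tau^3)^{\gamma-1}
\]
over the interval on which the three factors are positive.

If two factors are negative, then $1=\sum v_i^2>6/\tau^2$. Hence, for $|\tau|\le\sqrt2$, all the factors are positive exactly when their product is. Since $\gamma\ge2$, the function $t\mapsto t_+^{\gamma-1}$ is convex. Pairing $\tau$ with $-\tau$, we get
\[
\int_{-\sqrt2}^{\sqrt2}(1-\tau^2/2+\varepsilon\tau^3)_+^{\gamma-1}\,d\tau\ge\int_{-\sqrt2}^{\sqrt2}(1-\tau^2/2)^{\gamma-1}\,d\tau.
\]
The right-hand side is the full integral for $\varepsilon=0$. If $\varepsilon\ne0$, the interval of integration extends beyond one of the points $\pm\sqrt2$, which gives the strict inequality.
\end{proof}

From now on, $n\ge4$, and therefore $\gamma\ge5/2$. Let $p$ and $D$ be given by Lemma~\ref{lem:lower} with $m=2$.

\subsection{Step 2}

For $r\in\R^n$, put
\[
F(r)=\sum_ir_i^2-1-a+\frac{1-r_1}{15}.
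\]

\begin{claim}\label{cl:quadratic}
For every $\zeta\in\R^n$, we have $12\gamma\log(\Phi(V)/\Phi_0)\ge-F(p)+6\gamma D(\zeta)$.
\end{claim}

\begin{proof}
Let $\varrho(t)=t^2-12\gamma\chi(t)$ for $0<t\le1$. With $N=\gamma/t$, we have $\gamma\chi''(t)=N^3\mu''(N)$. By \eqref{eq:binet},
\[
0<\varrho''<\frac{2}{5\gamma^2}<\frac1{15}.
\]
Let $\tilde\varrho$ be $\varrho$ minus its tangent at $a$. Then $\tilde\varrho\ge0$ and $\tilde\varrho'\le1/15$. Since $\sum p_i=2=1+(n-1)a$,
\[
\sum_i\varrho(p_i)-\varrho(1)-(n-1)\varrho(a)=\sum_i\tilde\varrho(p_i)-\tilde\varrho(1)\ge\tilde\varrho(p_1)-\tilde\varrho(1)\ge-\frac{1-p_1}{15}.
\]
As $1+(n-1)a^2=1+a$, this means that
\[
12\gamma\Big(\sum_i\chi(p_i)-\chi(1)-(n-1)\chi(a)\Big)\le F(p).
\]
The claim follows from Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Step 3}

Put $\lambda_1=2(q_1-a)-1/15$ and $\lambda_j=2(q_j-a)$ for $j\ge2$. Denote
\[
G=1+a-\sum_iq_i^2,\qquad T=\frac14\sum_i(1-q_i)\lambda_i^2.
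\]

\begin{claim}\label{cl:explicit}
We have $12\gamma\log(\Phi(V)/\Phi_0)\ge G-\delta/15-T/5$.
\end{claim}

\begin{proof}
Let $d_i=p_i-q_i$. Since $\sum d_i=0$,
\[
F(p)=F(q)+\sum_i(\lambda_id_i+d_i^2),\qquad F(q)=-G+\delta/15.
\]
Choose $\zeta_i=-(\lambda_i+2d_i)/(6\gamma)$. As $|\lambda_i|\le2$ and $|d_i|\le1$, we have $|\zeta_i|\le4/15$. On this interval, $e^{\zeta_i}-1-\zeta_i\le0.55\,\zeta_i^2$. Using $6\gamma\ge15$ and $(\lambda_i+2d_i)^2\le\frac65\lambda_i^2+24d_i^2$, we obtain
\[
6\gamma D(\zeta)\ge\sum_i\Big(\lambda_id_i+2d_i^2-0.044\,(1-q_i)\lambda_i^2-0.88\,d_i^2\Big)
\ge\sum_i(\lambda_id_i+d_i^2)-\frac T5.
\]
It remains to apply Claim~\ref{cl:quadratic}.
\end{proof}

\subsection{Step 4}

We show that $G>\delta/15+T/5$ for $\delta>0$. Recall that $u+\delta=1-1/n$.

\begin{claim}\label{cl:small}
If $u\le1/2$, then $G>\delta/15+T/5$.
\end{claim}

\begin{proof}
We have $\sum q_i^2=3/n+\sum x_i^4\le3/n+u$, and so $G\ge\delta+a-2/n$. Since $\delta\ge1/2-1/n$ and $n\ge4$,
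\[
G-\frac\delta{15}\ge\frac{n-2}{2n}\Big(\frac{14}{15}-2a\Big)\ge\frac1{15}.
\]
If $q_i\ge a$, then $(1-q_i)(q_i-a)^2\le x_i^2(1-a)^2/4$. If $q_i<a$, then $|q_i-a|\le a-1/n=a/n$. Therefore,
\[
\sum_i(1-q_i)(q_i-a)^2\le\frac{(1-a)^2}{4}+\frac{a^2}{n}\le\frac14.
\]
Since $q_1\ge2/n\ge a$, we also have $\lambda_1^2/4\le(q_1-a)^2+1/900$. Thus, $T\le1/4+1/900<1/3$.
\end{proof}

For the remaining case, put $S=\sum_{j\ge2}(q_j-a)^2$. Since $\sum_{j\ge2}(q_j-a)=\delta$,
\begin{equation}\label{eq:G}
G=\delta(2-2a-\delta)-S.
\end{equation}

\begin{claim}\label{cl:S}
If $u\ge1/2$ and $\delta>0$, then $S\le(1/2+1/n)\delta$.
\end{claim}

\begin{proof}
We have $q_j-a=y_j^2-2ax_1y_j-a^2\delta$. By \eqref{eq:y},
\[
S=4na^3u\delta-4ax_1\sum_jy_j^3+\sum_jy_j^4-(2n-1)a^3\delta^2.
\]
The classical bounds on the sample skewness and kurtosis \cite{Wilkins,Dalen} say that a vector $y\in\R^\ell$, $\ell\ge3$, with zero sum of coordinates satisfies
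\[
\Big|\sum_jy_j^3\Big|\le\frac{\ell-2}{\sqrt{\ell(\ell-1)}}\,|y|^3,\qquad
\sum_jy_j^4\le\frac{\ell^2-3\ell+3}{\ell(\ell-1)}\,|y|^4.
\]
Both are equalities if $\ell-1$ coordinates of $y$ coincide. With $\ell=n-1$, we get
\begin{equation}\label{eq:S}
S/\delta\le A_1u+A_2\sqrt{u\delta}+A_3\delta,
\end{equation}
where
\[
A_1=4na^3,\qquad A_2=\frac{4a(na)^{3/2}(\ell-2)}{\sqrt{\ell(\ell-1)}},\qquad A_3=1+\frac{4}{\ell^2(\ell-1)}-A_1.
\]
For $n=4$, we have $A_1=16/27$ and $A_3=17/27$. For $n\ge5$, we have $A_1<1/2<A_3$. Since $u+\delta$ is fixed and $\delta<u$, the right-hand side of \eqref{eq:S} increases with $\delta$. Its largest value corresponds to $u=1/2$ and $\delta=1/2-1/n$. For these parameters, \eqref{eq:S} is an equality for $x=(e_1-e_2)/\sqrt2$. This vector has $S=1/4-1/n^2$, so the largest value is $1/2+1/n$.
\end{proof}

\begin{claim}\label{cl:large}
If $u\ge1/2$ and $\delta>0$, then $G>\delta/15+T/5$.
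\end{claim}

\begin{proof}
Here $\delta\le1/2-1/n$. By \eqref{eq:G} and Claim~\ref{cl:S}, $G\ge(1-2a)\delta$. Since $0\le\lambda_1\le2(1-a)$,
\[
T\le(1-a)^2\delta+S\le\big((1-a)^2+1/2+1/n\big)\delta.
\]
So it is enough to check that
\[
1-2a>\frac1{15}+\frac15\Big((1-a)^2+\frac12+\frac1n\Big).
\]
For $n=4$, this reads $1/3>11/36$. For $n\ge5$, the left-hand side is at least $1/2$ and the right-hand side is less than $0.41$.
\end{proof}

By Claims \ref{cl:explicit}, \ref{cl:small} and \ref{cl:large}, $\Phi(V)>\Phi_0$ for all $n\ge4$ and $\delta>0$. Together with Step~1, this proves Theorem~\ref{thm:min}.

\appendix
\section{}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(1) The positive semidefinite matrices with a given positive diagonal $s$ are obtained from those with the unit diagonal by multiplying the entry $(i,j)$ by $\sqrt{s_is_j}$. Each off-diagonal entry has $\beta$ real coordinates. Hence the volume of this set is proportional to
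\[
\prod_{i<j}(s_is_j)^{\beta/2}=\prod_is_i^{\gamma-1}.
\]
Both assertions follow from Fubini's theorem.

(2) The slice $\{\tr X=r\}$ of the cone $K\cap E^\perp$ is $r\D(E)$. It has dimension $n\gamma-k-1$ and lies in a hyperplane at distance $r/\sqrt n$ from the origin. Therefore,
\[
C_n\Phi(E)=\frac{\Gamma(n\gamma-k)}{\sqrt n}\vol\D(E),\qquad
C_n\Phi(E\oplus\R I)=e^{-n\gamma}(n\gamma)^{n\gamma-k-1}\vol\D(E).
\]
For $E=\{0\}$, the first identity gives $C_n=\Gamma(n\gamma)\vol\D/\sqrt n$. This proves \eqref{eq:volume}.

(3) A traceless Hermitian matrix $A$ has a positive and a negative eigenvalue, each of modulus at least $|A|/(2n)$. By (1) and unitary invariance,
\[
\big|\E e^{i\iprod AW}\big|\le\Big(1+\frac{|A|^2}{4n^2}\Big)^{-\gamma},
\]
which is integrable on $E$ for $k<2\gamma$. The density of $P_EW$, given by the integrals over the translates of $E^\perp$, is log-concave and positive near the origin. Hence it is continuous at the origin, and the inversion formula applies there.
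\end{proof}

\end{document}
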